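# The Multi-Round Voronoi Game Is as Hard as the First-Order Theory of the Reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multi-round Voronoi game, two players (White, called "Wilma", and Black, called "Barney") take turns placing points on a board. Each receives the area that is closer to one of his or her points than to any point of the opponent. Fekete and Meijer conjectured that this game is PSPACE-hard, and suggested that it might be easier on rectangular boards.

We determine its exact complexity. Given a position on a square board and the number of remaining rounds in unary, deciding whether Wilma can win is polynomial-time equivalent to deciding the full first-order theory of the reals. This proves the conjecture, already for the square. It also shows that the game is NEXPTIME-hard, although it lasts only polynomially many moves. In particular, no polynomial-time algorithm can determine the winner, and this needs no unproved assumption.

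**MSC-Classification:** 90B85, 91A05, 68Q17

**Keywords:** Voronoi diagram, Voronoi game, competitive facility location, 2-person games, PSPACE-hardness, first-order theory of the reals.

## 1 Introduction

The value of a site for a new facility depends on what the competition does next. The *Voronoi game* of Ahn et al. [1] is the basic geometric model of this situation. Wilma and Barney alternately place points on a board $Q$, with Wilma going first. At the end, each player collects the Voronoi cells of his or her points, and the larger total area wins.

Ahn et al. solved the game on a segment and on a circle. In the plane, progress has concentrated on the *one-round* version, in which Wilma places all of her points before Barney places any. Cheong et al. [7] showed that Barney wins it on a square if there are enough points. Fekete and Meijer [8] determined the winner for every rectangle, and Byrne et al. [6] did the same for Manhattan distances. Fekete and Meijer also proved that finding Barney's best reply is NP-hard in a polygon with holes.

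For the original, alternating game, the concluding discussion in [8] leads to three questions.

- Is the game PSPACE-hard, as conjectured there by analogy with Go?
- Does it become manageable on a rectangular board?
- Is it in PSPACE, like games with polynomially many discrete moves?

Hardness is known for discrete relatives. Teramoto, Demaine, and Uehara [16] showed that the game on graphs is PSPACE-complete. De Berg, Kisfaludi-Bak, and Mehr [4] showed that the one-round game for finitely many customers in the plane is $\Sigma_2^P$-hard. In those models the instance can be encoded in the graph or in the customers. A square with uniform demand offers neither possibility.

As in the hardness result for Go [11], our input is a position from which the game is to be continued. Let $\mathsf{Q}\mathbb R$ be the class of problems that reduce in polynomial time to the first-order theory of the reals. We prove the following.

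- Deciding whether Wilma wins from a given position on a square board is $\mathsf{Q}\mathbb R$-complete.
- Hence the game is PSPACE-hard and NEXPTIME-hard. It is not in NP, and it is not in PSPACE unless PSPACE = NEXPTIME.

The class $\mathsf{Q}\mathbb R$ was introduced by L. Meijer, de Mesmay, Miltzow, Schaefer, and Stade [12], who proved completeness for games about packing, graph drawing, and order types. The rules of those games impose exact constraints on each move. In the Voronoi game every unoccupied point is a legal move, so both the order of play and exact arithmetic have to be enforced by area alone. We borrow the use of planar formulas from [8], and the idea of obtaining multiplication from curvature at a tiny scale from Miltzow and Schmiermann [13].

Section 2 contains definitions and a normal form for real sentences. Section 3 describes a board on which all good moves are close to the points of a grid. Section 4 perturbs it so that neighboring moves interact in a prescribed way, and Section 5 uses this to control the order of play. Section 6 adds arithmetic and completes the proof. Section 7 lists open problems.

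## 2 Preliminaries

We call the points on the board *stones*. An instance of VORONOI GAME consists of a square $Q$, finitely many white and black stones in $Q$, all with rational coordinates, and a number $n$ in unary. The players alternately add $n$ stones each at unoccupied points, starting with Wilma. The question is whether Wilma can force the final white area to exceed $|Q|/2$.

The problem is in $\mathsf{Q}\mathbb R$. The moves become alternating quantifiers. For each pair of stones, and for each stone and side of $Q$, a formula of polynomial size specifies the oriented Voronoi edge between them or says that there is none. The white area is then a sum of determinants.

The *gain* of a new stone is the area of the opposite color inside its cell. Several new stones of one color together gain at most the sum of their individual gains, because a point changes color only if one of these stones would change it alone.

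For hardness we need a compact normal form. A closely related problem, FOTRINV, is shown to be $\mathsf{Q}\mathbb R$-complete in [12]; see [15] for boundedly many alternations. We include a proof of the version that we use.

**Lemma 1.** *It is $\mathsf{Q}\mathbb R$-hard to decide sentences of the form*
$$\mathsf Q_1x_1\in[0,1]\ \cdots\ \mathsf Q_mx_m\in[0,1]:\quad p_1(x)=\dots=p_l(x)=0,\tag{1}$$
*where $\mathsf Q_i\in\{\forall,\exists\}$ and the $p_j$ are integer polynomials of degree at most two.*

**Proof.** Take a prenex sentence of length $L$ whose atoms have the form $p>0$. After substituting $(2t-1)/(t(1-t))$ for each variable and clearing denominators, its variables $t_1,\dots,t_m$ range over $(0,1)$. Let $F_i$ be the formula obtained by deleting the first $i$ quantifiers. We construct continuous functions $f_i$ on $[0,1]^i\times[0,\frac14]$ with the following property. For each $t\in(0,1)^i$ and all sufficiently small $\rho>0$, the number $f_i(t,\rho)$ is positive if $F_i(t)$ holds, and negative otherwise.

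To get $f_m$, replace each atom $p>0$ by $p-\rho$, and $\vee,\wedge,\neg$ by $\max,\min,-$. If the $i$-th quantifier is existential, put
$$f_{i-1}(t,\rho)=\max_{t_i\in[\rho,1-\rho]}\ \min_{\sigma\in[\rho^{N_i},\rho]}f_i(t,t_i,\sigma).$$
The universal case is symmetric, with max and min exchanged.

If $F_{i-1}(t)$ holds, any witness $t_i$ makes this positive for small $\rho$. Otherwise compactness gives, for each $\rho$, some $\rho'\in(0,\rho]$ such that every $t_i\in[\rho,1-\rho]$ has a $\sigma\in[\rho',\rho]$ with $f_i<0$. The supremum of these $\rho'$ is a positive semialgebraic function of $\rho$. Near $0$ its graph lies on a curve whose degree has a bound $b$ independent of $t$. The function is therefore $\Omega(\rho^b)$, and any $N_i>b$ works.

Eliminating two quantified variables raises the degree to a constant power, and multiplies the bit size of the coefficients by at most the $O(m)$-th power of the degree [2, Theorem 14.16]. So we can take $N_i=2^{2^{k_i}}$ with $k_i=O(L)$, and the sign of $f_0$ is described by polynomials whose coefficients have $2^{2^{O(L)}}$ bits. By Cauchy's root bound, the sentence is true if and only if $f_0(4^{-N_0})>0$, for another exponent $N_0$ of the same kind.

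Next we remove the large powers, using the abbreviation trick of [9]. With all arguments in $[0,\frac14]$, define
$$E_0(a,b)=|a^2-b|,\qquad E_{j+1}(a,b)=\min_c\max\{E_j(a,c),E_j(c,b)\}.$$
Each $E_j$ is 1-Lipschitz in the $\ell_1$-norm. The inner maximum therefore equals
$$\max_q\big[E_j(q)-\min\{\|q-(a,c)\|_1,\|q-(c,b)\|_1\}\big],$$
which mentions $E_j$ only once. Let $N=2^{2^k}$. Then $E_k(a,a^N)=0$, and $E_k(a,b)\ge|b-a^N|/2$ because squaring is $\frac12$-Lipschitz on $[0,\frac14]$. Hence
$$h(a^N)=\min_b\,[h(b)+2\Lambda E_k(a,b)]$$
for every $\Lambda$-Lipschitz function $h$. All $f_i$ have Lipschitz constant $2^{\mathrm{poly}(L)}$, so this removes all the powers.

Parametrize all intervals by $[0,1]$ and move the maxima and minima over variables to the front. What remains is a straight-line program of polynomial size over $+,-,\times,\max$, with values bounded by $2^{\mathrm{poly}(L)}$. To say that the whole expression is at most $0$, turn maxima into $\forall$ and minima into $\exists$, and add an existential variable for each step. Express $y=\max(a,b)$ by $y=a+a'=b+b'$ and $a'b'=0$ with $a',b'\ge0$, and express the final inequality by a slack variable. After rescaling, we have a sentence (1) equivalent to the negation of the given one. This suffices, since the given sentence can be negated first. $\square$

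## 3 A Reduction to Tiles

Divide the plane into square *tiles* of side 2, and assign them to Wilma and Barney like the squares of a checkerboard. For a given tile, the color of its owner is called *light* and the other color *dark*.

A *pinwheel* is a site $q$ with finitely many rays that divide the plane into alternately white and black sectors. Each point in the Voronoi cell of $q$ gets the color of its sector. We realize a pinwheel by stones on a circle of tiny radius $s$ around $q$. For each ray there are two stones, placed symmetrically at an angle of about $s$ from it and colored like their sectors. The Voronoi diagram of these stones consists of sectors with apex $q$ and reproduces the coloring. Rational unit vectors are dense, so the stones can be rational.

This replacement changes the areas below by $O(s)$, which will be negligible. Whenever we need an exact identity, it will come from a congruence between the actual stones.

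The *plain board* has a pinwheel at every tile corner, with four rays along the tile sides, colored so that every tile is dark. A tile is *filled* if its owner has a stone at its center, and *free* otherwise. The cell of such a stone is a diamond of area 2.

**Lemma 2.** *On the plain board with any set of filled tiles, a new stone gains less than 2, unless it is at the center of a free tile of the player who places it.*

**Proof.** Let Wilma play $z=(x,y)$ in the tile $T=[-1,1]^2$, where $0\le y\le x<1$ and $z\ne0$. Her cell lies in the quadrilateral $C$ determined by the four corners of $T$. The vertices of $C$ lie on the axes, and
$$|C|=2+\frac{(x^2-y^2)^2}{2(1-x^2)(1-y^2)}.$$
Outside $T$, the set $C$ consists of at most two triangles, to the east and to the north. With $p=2x-x^2-y^2$ and $p'=\max(0,2y-x^2-y^2)$, their areas are
$$E=\frac{p^2}{4(1-x)(1-y^2)},\qquad N=\frac{p'^2}{4(1-y)(1-x^2)}.$$
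The cell does not extend beyond the tiles that share a side with $T$.

Suppose that $T$ is Wilma's. In the neighboring tiles, only diamonds can be black. From the eastern diamond she takes at most
$$\frac{p^2}{4((2-x)^2-y^2)}\le E\,\frac{1-x}{(2-x)^2},$$
and from the northern one at most $N$. Moreover,
$$p=(x^2-y^2)+2x(1-x)\ge(x^2-y^2)\frac{2-x}{x},$$
which gives $|C|-2\le Ex/(2-x)^2$. So her gain is at most $2-E\,(1-(2-x)^{-2})<2$.

Now suppose that $T$ is Barney's. Inside $T$ she can only gain a cap of its diamond. The area of such a cap is a convex function of its distance from the center, so it is at most $1-(x^2+y^2)/(2x)$. From $p'\le1-x^2$ and $p'\le2y(1-y)$ we get $N\le y/2$. These two bounds sum to at most $1-3x/8$.

If $x\le\frac34$, then $E\le p/(4(1-x))\le\frac{15}{16}$. If $x>\frac34$, we use the corners $(3,\pm1)$ instead. They confine the eastern part of the cell to width $\frac54$, and its vertical sections have length at most 1. In both cases the gain is at most $\frac{63}{32}$. This bound extends by continuity to $x=1$. At the center of a free tile of Barney's the gain is 0. $\square$

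The *twisted board* is obtained by rotating all rays counterclockwise by a small angle $\alpha$. Near the midpoint of a tile side, the cell of one end of the side is now white, and the cell of the other end is black. This will make neighboring stones almost independent of each other.

**Lemma 3.** *For every sufficiently small $\alpha>0$ there are constants $v,c>0$ with the following properties.*

*(a) If no tile is filled, the gain $g(z)$ of a stone at offset $z$ from the center of its player's tile is even and smooth for $|z|\le\alpha/2$. It has $g(0)=v$ and Hessian $-2\,\mathrm{Id}+O(\alpha)$.*

*(b) For any set of filled tiles, a stone gains at most $v$. It gains at most $v-c$ unless it is within $\alpha/4$ of the center of a free tile of its player.*

*If the sites are moved by $O(d)$ and sectors of angle $O(d)$ are recolored, the bounds in (b) increase by $O(d)$.*

**Proof.** For small $z=(x,y)$ the cell has area $2+O(|z|^4)$. Its light part consists of up to two triangles at each vertex. To first order, those at the eastern vertex are right isosceles triangles with legs $(x+\alpha)_+$ and $(x-\alpha)_+$. Summing over all eight triangles gives
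$$g(z)=2-2\alpha^2-|z|^2+O\big((\alpha+|z|)^3\big).$$
For $|z|\le\alpha/2$, exactly four triangles are present, and their areas are smooth in $(z,\alpha)$. This proves (a).

Filled neighbors add at most $|z|^2/4+O(|z|^3)$, by the formula for the eastern diamond in Lemma 2. Using (a) for $|z|\le\alpha/2$ and the expansion otherwise, we see that the gain is at most $v-|z|^2/2$ for $|z|\le\rho$. Here $\rho$ is a small constant independent of $\alpha$.

A stone within $\rho$ of a site takes, up to $O(\rho)$, at most the part of that site's cell in a half-plane through the site. For a diamond this has area 1. For a pinwheel it contains at most $1+O(\alpha)$ of either color. So the stone gains at most $3/2$, also after the perturbation and with actual stones in place of pinwheels.

At all remaining locations, Lemma 2 and compactness bound the gain on the plain board away from 2. Away from the sites, the twist changes gains by $O(\alpha)$ and the perturbation changes them by $O(d)$. $\square$

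We now fix a small $\alpha$. Constants in $O(\alpha)$ are absolute; the others may depend on $\alpha$.

## 4 Wiring the Board

A *network* is a set of $K$ *active* tiles, where $K$ exceeds a large constant. Active tiles are *nodes*, *checks*, or *guards*. They share sides only in the following three arrangements, and the shared sides are called active.

- A *link* is a path of four tiles: a node (the *source*), a check, a guard, and a node (the *target*). It bends at most once. The guard belongs to the owner of the source, and the check to the owner of the target. The source and the guard are the *victims* of the check. The target is the victim of the guard.
- Each player has one *final* node. It is the victim of an adjacent guard, which has no check or source. All other nodes are *ordinary*.
- A *cross* consists of a node called a *variable* and three nodes called *readers*, to its east, west, and south. Each of the four has at most one link, which leads straight outward.

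```
                                                    |
 source <-- check --> guard --> target      -- W variable E --
                                                    S
   (arrows point to victims)                        |
```

Nodes other than readers are *square nodes*. Our networks will be drawn with enough room for the following to hold:

- No inactive tile has active neighbors on two opposite sides.
- Two nodes share a corner only within a cross.
- An active side that does not belong to a square node has an end that is neither a corner of a square node nor an end of another active side. For the outer side of a reader, both ends are of this kind.

Put $G=K^6$ and $M=K^8$. Each active tile has a *value*. Ordinary nodes have prescribed values in $[-K^4,K^4]$, with value $0$ for variables and $-2$ for readers. The others are:

| tile | final node | check | Wilma's guard | Barney's guard |
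|---|---|---|---|---|
| value | $2G$ | $-3M/2$ | $-M+5G$ | $-M+G$ |

The *yield* of an occupied tile is its value plus $M$ for each of its occupied victims. A player's *score* is the total yield of the tiles that he or she occupies during play. We build a position in which areas imitate scores, using the parameters
$$\varepsilon=K^{-10},\quad d=\varepsilon^5,\quad r=\varepsilon^6,\quad \tau=\varepsilon^8,\quad\lambda=\varepsilon^9,\quad s=\varepsilon^{50}.$$
One *unit* of area is $\tau d/(2M)$. Note that $K\varepsilon^{14}$ is a negligible fraction of a unit. Starting from the twisted board, we take five steps.

**Step 1: corners.** Move the corners of every square node outward, so that it becomes a concentric square of side $2+2d$. Stretch every other active side to extent $2+2d$ by moving an end provided above along the side. For the outer side of a reader, move both ends by $d$. No coordinate changes by more than $3d$.

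**Step 2: spots.** The *spot* of an active tile is its original center, except that the spot of a reader is moved away from its variable by $9d/5$. Offsets are measured from spots. Let $D$ be the closed disk of offsets of length at most $r$.

Fill each inactive tile, shifting its stone by $20d$ away from each active neighbor. Some variables will also be filled in advance, at specified rational offsets in $D$. All other active tiles stay free.

**Step 3: coupling.** Consider the cell that a stone at the spot of a tile would have among the pinwheels alone. It has a *tip* near the midpoint of each side. One end of that side colors its half of the neighborhood of the tip light. A *wedge of depth $b$ and width $w$* is a sector of angle $w$ at this pinwheel, aimed at the point at distance $b$ behind the tip, and recolored dark.

Give every square node two wedges at each of its four tips: one of depth $d/2$ and width $\tau$, and one of depth $d/20$ and width $\lambda$. Give every guard or reader one wedge of depth $d/2$ and width $\tau$ on the side where it is a victim, if there is one.

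**Step 4: tuning.** Let $g_T(z)$ be the gain, among the pinwheels alone, of the owner's stone at offset $z$ in an active tile $T$. So far $g_T(0)=v+O(d)$ and $\nabla g_T(0)=O(d)$.

Recolor light a thin sector at each corner of $T$. It has direction $(3,4)$ at the lower left corner, and the rotated directions at the others. To first order, a sector of angle $t$ lowers the gain by $t f(z)$, where $f(0)>0$ and $\nabla f(0)\neq0$. Indeed, if $q$ is the corner and $e$ the unit direction, then
$$f(z)=\tfrac12\Big(\tfrac{25}{16}-\Big(\frac{|z-q|^2}{2e\cdot(z-q)}\Big)^2\Big).$$
The four gradients are rotations of each other by right angles. Hence there are $t_j=O(d)$ such that the angles $t+t_j$ cancel $\nabla g_T(0)$ up to $O(\tau)$, for every common $t=O(d)$ that makes them positive.

Let $v_0=v-C_0d$ for a large constant $C_0$. Bisection on $t$ achieves, in polynomial time,
$$g_T(0)=v_0+\mathrm{value}(T)\text{ units}+O(\varepsilon^{14}).\tag{2}$$
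The contribution of the wedges is $O(\tau)$-Lipschitz. So for $|z|\le\alpha/3$ we have
$$g_T(z)=g_T(0)-(1+O(\alpha))|z|^2+O(\tau|z|+s).\tag{3}$$

Square nodes get four equal angles, and square nodes of equal value get the same angles. All readers are tuned alike, up to rotation. The function $g_T$ depends only on the stones whose sectors meet the cell, and these do not include the tuning stones of other tiles. Thus *square nodes of equal value have exactly the same gain function, and it is even.* Likewise, all variable–reader pairs are congruent, up to exchanging the colors.

**Step 5: balance.** Take a square array of tiles with an even number, at least $K/d^2$, of tiles per side, and with the network well inside. Let $Q$ be this array plus a margin of width $10d$. If all tiles were filled and unmodified, a quarter turn would exchange the colors. Hence the white area is $|Q|/2+O(K)$.

In the right margin, at the height of each boundary pinwheel, put a white stone at distance $d$ from the array and a black stone at distance $d+2t$. These stones take over a strip of width about $9.5d$, which by periodicity was half white up to $O(1)$. The black part of the strip is now exactly a rectangle of width $9d-t$. So the white area is an affine function of $t$, and it equals $|Q|/2$ for a rational $t$ close to $4.25d$. We use this $t$. The margin affects gains by $O(d)$.

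This completes the position, which can be computed in polynomial time.

Suppose that new stones are placed by the owners in distinct free tiles, at offsets of length at most $\alpha/3$. Consider the cell of each stone in a tile among the pinwheels alone. Two such cells can overlap only near the midpoint of a common side, in a set $O$. The lead of Wilma is therefore exactly
$$\text{white area}-\frac{|Q|}2=\sum_T\pm g_T(z_T)+\sum I,\qquad I=|O\cap\text{nearer to the white stone}|-|O\cap\text{black}|.\tag{4}$$
The first sum runs over new stones, with sign $+$ for Wilma. The second runs over adjacent occupied tiles of which at least one is newly occupied. "Black" refers to the coloring by the pinwheels.

**Lemma 4.** *For adjacent stones with offsets $z,z'$, let $\delta=d+|z|+|z'|$. Then $|I|\le C(\delta^3+\tau\delta)$ for an absolute constant $C$. If the offsets in active tiles lie in $D$, then:*

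- *$I=0$ if one of the tiles is inactive;*
- *$I=O(\varepsilon^{14})$ for a variable and its reader;*
- *on every other active side, $I$ costs the victim's owner $M$ units, up to $O(\varepsilon^{14})$.*

**Proof.** Both tips lie on the bisector of the two pinwheels. They pass each other by a signed length $P$, which depends smoothly on the data. Up to $O(\delta^2)$, it is the length of the side minus the distance between the stones.

If $P\le0$, then $O$ is empty. Otherwise the bisector of the pinwheels and the bisector of the stones cut $O$ into four triangles. Each has area $P^2$ times a smooth factor $\frac18+O(\delta)$. Two of them are nearer to the white stone and, apart from wedges, two are black. So
$$I=R\pm(\text{area of wedges in }O),\qquad R=P^2\Psi,\tag{5}$$
where $\Psi$ is smooth and $\Psi=O(\delta)$. This gives the first claim.

Now let the offsets be in $D$. Next to an inactive tile we have $P<0$. Between a variable and a reader, $P=d/5+O(r)$, so $O$ meets only the wedge of width $\lambda$. On all other active sides, $P\ge2d-O(r)$. There the victim's wedge of depth $d/2$ meets $O$ in area $\tau d/2+O(\tau r)$. Finally, $\tau r$, $\lambda d$ and $d^3$ are all $O(\varepsilon^{14})$. $\square$

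A player is *regular* if his or her new stones lie in distinct free tiles of his or her own, with offsets in $D$. A regular player is *careful* if each offset either has length at most $\varepsilon^7$ or is a *copy*. A copy is an offset in a variable that repeats the offset of a new stone of the opponent in a variable. Different copies must repeat different stones.

**Lemma 5.** *A careful player gets more than half of the board against an irregular opponent. Against a regular opponent, her lead in units is at least her score minus the opponent's score minus $\frac12$.*

**Proof.** Add the stones of the careful player first. They gain $n(v-O(d))$, and $n\le K$. By Lemma 3, each opposing stone gains at most $v+O(d)$. The opponent falls short by a constant if one of his stones is not within $\alpha/4$ of the center of a free tile of his own. The same holds if two of his stones are that close to one center, since together they gain at most $2+O(\alpha)$. So we may assume that (4) applies.

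The loss $g_T(0)-g_T(z)$ of a copy cancels against that of its original. By (3), all other losses of the careful player are $O(\varepsilon^{14})$, and all losses are at least $-O(\tau^2)$. For a regular opponent, the claim now follows from (2) and Lemma 4.

An opposing stone with $|z|>r$ loses at least $|z|^2/2$, and its four overlaps return at most $|z|^2/4$. All values and all other overlaps amount to $O(K\varepsilon^{13})$, which is less than $r^2/4$. $\square$

Crosses need a finer analysis. For a variable $T$, put $u(z)=g_T(z)-g_T(0)$. Suppose that it is occupied at offset $z\in D$, and that the opponent occupies its reader $c\in\{E,W,S\}$ at his best offset in $D$. Write the resulting change in the area of the variable's owner as $\gamma+\varphi_c(z)$, with $\varphi_c(0)=0$. By congruence, $\gamma$ is the same for all readers, and $u$ and $\varphi_c$ are the same for all crosses.

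**Lemma 6.** *The functions $u$ and $\varphi_c$ are smooth on $D$. The function $u$ is even, with Hessian $-2\,\mathrm{Id}+O(\alpha)$. We have $\varphi_W(z)=\varphi_E(-z)$ and*
$$\nabla\varphi_E=(-\lambda,0)+O(\varepsilon\lambda),\qquad\nabla\varphi_S=(0,\lambda)+O(\varepsilon\lambda),\qquad\partial_x^2\varphi_E=-\frac d{20}+O(\varepsilon d).$$
*All second derivatives of the $\varphi_c$ are $O(d)$, and all third derivatives are $O(1)$.*

**Proof.** Consider a white variable at offset $z$ and its eastern reader at offset $a$. The vertices of $O$ lie at depths $0$, $d/10$ and $d/5$, up to $O(r)$. The nearby boundaries between sectors of actual stones lie at depths about $d/20$, $11d/40$ and $d/2$. The other tips also stay away from sector boundaries. Since $r\ll d$, the combinatorial structure is constant for $z,a\in D$. All moving vertices are uniformly transversal intersections of lines. So all areas are smooth with bounded derivatives, and the error $O(s)$ applies to derivatives as well. The claims about $u$ follow from Lemma 3(a) and symmetry.

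The wedge term in (5) has gradient $(-\lambda,0)+O(\lambda d)$ in $z$, and higher derivatives $O(\lambda)$. Since $P$ and $\Psi$ are $O(d)$, the term $R$ has first derivatives $O(d^2)=O(\varepsilon\lambda)$ and second derivatives $O(d)$.

For $z=(x,0)$ and $a=0$, the common side has half-length $b=1+d$. The two stones have distances $A=1+d-x$ and $B=1+4d/5$ from it. The parts of $O$ nearer to the white and to the black stone have areas $(b^2-AB)^2/(4bB)$ and $(b^2-AB)^2/(4bA)$. Apart from the wedge, exactly half of $O$ is black. Thus
$$R=\frac{(b^2-AB)^2(A-B)}{8bAB}.$$
Its leading term is $(d/5+x)^2(d/5-x)/8$. Hence $\partial_x^2R=-d/20+O(r)$ throughout $D\times D$.

Barney minimizes $I(z,a)-g_{\rm reader}(a)$ over $a$. This function is strongly convex in $a$, and its gradient at $a=0$ is $O(\tau)$. So the minimizer has length $O(\tau)$ and is smooth in $z$. By the implicit function theorem, the minimum has gradient $I_z$, Hessian $I_{zz}+O(d^2)$, and bounded third derivatives. The other two readers are rotations of this one. $\square$

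## 5 The Order of Play

Let the game last $n=N+1$ rounds. An ordinary node is *released* if the sources of all its incoming links are occupied. A move in the first $N$ rounds is *proper* if it occupies a released ordinary node. A move in the last round is proper if it occupies the player's final node.

Each player will have $n+1$ *fillers*. A filler is a node of value $-K^2$ without incoming links. It has one link to a node of value $0$, which has no further links.

**Lemma 7.** *Suppose that a player has been careful and proper, and the opponent makes an irregular or improper move. Then she can secure more than half of the board.*

**Proof.** If the opponent is ever irregular, she continues next to the spots of free tiles and applies Lemma 5. Otherwise, after his first improper move, she plays at spots according to the first applicable rule.

1. Take a check whose two victims are occupied.
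2. If the improper move has just been made, on a node and before the last round, take a guard of that node whose source is unoccupied or does not exist.
3. In the last round, take her final node if its guard is unoccupied.
4. Take a filler on whose link she does not hold the guard.

She never holds both the source and the guard of a link. So every check of the opponent yields at most $-M/2$, and his other tiles yield at most $5G$ each. Her own checks and guards have positive yield. The values of ordinary nodes total at most $G/K$ in absolute value, and we ignore them.

Since $M=K^2G$, she wins if she gets a check, or if he has a tile of yield at most $-M/2$. Assume that neither happens. Then he has no check, and the target of each of his guards is occupied. She occupied this target before he took the guard. If it is ordinary, it was released, so Rule 1 applies on her next move. If it is final, she has no next move. Thus the opponent can take a guard only if he is Barney and it is the last move of the game. The remaining cases are as follows.

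| first improper move | score of the careful player | score of the opponent |
|---|---|---|
| Wilma's, before the last round | $\ge G+2G$ | $\le2G$ |
| Wilma's, in the last round | $2G$ | $0$ |
| Barney's, before the last round | $\ge5G$ | $\le2G+G$ |
| Barney's, in the last round | $2G$ | $\le G$ |

In each case Lemma 5 gives the claim. $\square$

We use proper play to simulate an intermediate game. Put $z^*=(0,\lambda/4)$. A *reading game* has a list of moves and a Boolean circuit. Move $i$ has a sign $\sigma_i$, which is $+1$ if it is Wilma's and $-1$ if it is Barney's, and a *reference point* $o_i\in\{0,z^*\}$.

The players choose $z_1,\dots,z_m\in D$ in order. Then Barney chooses a bit string $\beta$, and Wilma chooses a bit string $\omega$. From $(\beta,\omega)$, the circuit computes a set $J\subseteq\{1,\dots,m\}\times\{E,W,S\}$ of readings that are *switched on*. The payoff is
$$\sum_i\sigma_iu(z_i)+\sum_{(i,c)\in J}\sigma_i\big(\varphi_c(z_i)-\varphi_c(o_i)\big).\tag{6}$$
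Wilma *succeeds* if it is positive, and Barney succeeds otherwise. A strategy is *tame* if each of its points has length at most $\varepsilon^7$ or repeats the immediately preceding point, chosen by the opponent.

**Lemma 8.** *From the list of moves and the circuit, one can compute a network in polynomial time with the following property. If Wilma has a tame successful strategy in the reading game with the functions $u,\varphi_c$ of this network, she wins the Voronoi game. If Barney has one, she does not.*

**Proof.** *The formula.* Build a cross for every move, with the variable belonging to the player of that move. Also build a *twin* cross, whose variable belongs to the other player, has no link, and is filled in advance at offset $o_i$. Give Barney one more bit, the *abort* bit, and modify the circuit so that $J=\emptyset$ when this bit is 1.

Write a formula with clauses of size at most three. It has one *terminal* Boolean variable for each of Barney's bits and one for each reader. An assignment of the terminals shall extend to a satisfying assignment exactly if, for some $\omega$, the true readers are those in $J$ and their twins.

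Draw the incidence graph below a horizontal line, with the terminals on the line, in the order in which the crosses and bits will be attached from above. Remove crossings with Lichtenstein's gadget [10], which forces two values to be copied across each other and allows all four combinations. Replace each Boolean variable by a cycle of implications. Then each has at most three incidences, counting the attachment of a terminal.

*The network.* A *thread* is a directed path of links. Nodes have value 0 unless stated otherwise.

- Every Boolean variable has two threads with equally many nodes, one for each literal. Each starts with a node of Wilma's and ends with a node of Barney's, both of value $-2$. A reader of Wilma's is the first node of the positive thread of its terminal. A reader of Barney's is the last node of that thread.
- Every clause has a *prize*, a node of Barney's of value $K^4$. For each literal of the clause, the prize has a link from one of Wilma's nodes on the thread of the opposite literal. We also include the clause $x\vee\neg x$ for each Boolean variable $x$ other than the terminals of Barney's bits.
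- Each of Barney's bits has a *query*, a node of Wilma's of value $-3$. It has links to two *answers* of value $-3$, except that the answer "abort" has value $-4$. Each answer has a link to the start of the corresponding literal thread. Both answers have a link to one prize of Wilma's, of value $K^4$.
- Above the line runs one more thread, the *spine*, from a node of Wilma's to a node of Barney's. It passes the moves in order, and then the queries. From each of Wilma's variables, a thread leads into one of her nodes on the spine. To each of Barney's variables, and to each query, a thread leads from one of his nodes on the spine.

So a variable of Barney's is released only after all earlier variables of Wilma's are occupied, and a query only after all of hers are. Each node of Wilma's on a thread, other than a query, has a unique *reply*: the next node on its thread. The reply has no other incoming link. The reply to a filler is its target.

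A *complete play* occupies the spine, the threads attached to it, one answer per query, and one literal thread per Boolean variable. Let $N$ be its number of rounds. Add the fillers and final nodes separately.

*The layout.* This graph is planar. Indeed, a Boolean variable with at most three incidences can be split into its two literals, with the clause $x\vee\neg x$ or the query between them. Each literal then expands into a thread that visits its attachments in cyclic order, starting or ending where required.

The following pieces have drawings of constant size with straight links: a cross; a prize of Barney's with its sources; a branching of the spine; and the square formed by a query, its answers, and their prize. Shifting a piece by one tile gives its nodes the required owners. Take a planar rectilinear layout of polynomial size [14], magnify it by a large polynomial factor, and insert the pieces. Route the threads between them, keeping bends and unrelated parts at least ten tiles apart.

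Meanders lengthen a route by any sufficiently large even number of tiles, up to a quantity quadratic in the magnification. We can therefore make every length divisible by three and declare every third tile a node. The two literal threads of a Boolean variable both have an odd number of links, so we can also make them equally long. The drawing has the room required in Section 4.

*The payoff of a complete play.* Consider a complete play without abort, followed by the final nodes. Both players occupy equally many nodes of each value. Because of the twins, they also occupy equally many readers. Hence the constants $g_T(0)$ of the square nodes and the constants $\gamma$ cancel exactly in (4). A twin reader contributes the term $-\sigma_i\varphi_c(o_i)$.

If all readers are placed optimally and all other non-variable nodes at their spots, Wilma's lead is therefore exactly (6). Any other offset in these nodes only hurts the player who chooses it.

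In the strategies below, a player uses these optimal offsets, and uses the spot of a reader whose variable is still free. With a tame strategy for the variables, this is careful play. By Lemma 7 we may assume that the opponent is regular and proper. By Lemma 5, a lead of 1 in score is enough to win.

*Wilma's strategy.* She goes through a complete play in the order of the reading game. She follows her strategy on the variables, asks the queries, chooses $\omega$, and plays the literal threads of a corresponding satisfying assignment. She never releases a prize.

Besides the expected reply or answer, Barney can only take a filler or a second answer to a query. If he takes a filler, she takes its reply, and he faces the same choice again. If he takes a second answer before round $N$, she takes the prize and then only fillers. Her score on ordinary nodes is then at least $K^4-K^3$, and his is at most 0. Otherwise, if he has taken a filler, his score on ordinary nodes is at most $-K^2$ and hers is at least $-3N$.

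If he deviates only by a second answer in round $N$, he gets at most $-3$ in place of $-2$. If he aborts, he also falls behind by 1. In the remaining case the play is complete without abort, and her lead is at least the positive number (6).

*Barney's strategy.* If a prize of his is released, he takes it and then only fillers, and wins as above. Otherwise he responds to each move with its reply, or with one answer. He chooses his variables and bits by his strategy, which is possible because all of Wilma's earlier variables are known when they are needed. He aborts exactly if he had to occupy a reader before all of Wilma's variables were occupied.

Wilma falls behind by at least 2 for each filler, and for each literal thread that she starts but does not finish. An abort returns only 1. So we may assume that she takes no filler, finishes every literal thread that she starts, and releases no prize. Then she uses at most one thread per Boolean variable. Since she makes $N$ moves, the play is complete and describes a satisfying assignment.

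An abort would force all readers to be false, although one of them is occupied. So there was no abort, and all of Barney's readers were placed optimally. Wilma's lead is at most (6) for some $\omega$, and hence at most 0. $\square$

## 6 The Complexity Result

The terms $u(z_i)$ in (6) would drown any delicate computation. We cancel them exactly by forcing each player to copy the moves of the other.

Put $\psi_c=\varphi_c-\varphi_c(z^*)$. In a *linear game*, the players choose points $z_1,\dots,z_m\in D$ in a prescribed order. There is a list of clauses, each a disjunction of inequalities $\ell>0$. Here $\ell$ is a linear form in the numbers $\psi_c(z_i)$ with coefficients in $\{-1,0,1\}$. Wilma succeeds if all clauses hold, and Barney succeeds otherwise. A point is *small* if it is within $\varepsilon\lambda$ of $z^*$.

**Lemma 9.** *From a linear game one can compute a reading game in polynomial time with the following property. A player who can succeed in the linear game using only small points has a tame successful strategy in the reading game.*

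**Proof.** Let $z$ be small and $z'\in D$. Put $m_c=\varphi_c(z)-\varphi_c(z')$ and $\|m\|=\sum_c|m_c|$. Lemma 6 gives
$$\|m\|\ge\tfrac\lambda2|z-z'|,\qquad\nabla u(z)=(0,-\tfrac\lambda2)+O(\alpha\lambda),\qquad\sum_c\nabla\varphi_c=(0,\lambda)+O(\varepsilon\lambda).$$
By concavity,
$$u(z)-u(z')\ge\nabla u(z)\cdot(z-z')\ge-\tfrac12\sum_cm_c-\tfrac16\|m\|.$$
Consequently
$$u(z)-u(z')+\sum_c(m_c)_+\ge\tfrac13\|m\|,\qquad u(z)-u(z')\ge-\|m\|.\tag{7}$$

In the reading game, each move $z$ of the linear game is followed by a move $z'$ of the other player. Both have reference point $z^*$, and we say that the first player *leads* this pair. At the end, Wilma chooses six more points $y_1,\dots,y_6$, with reference point $0$.

Switching on reading $c$ at both points of a pair gives $m_c$ to the leader. With their bits, both players select a set of such readings for the pairs that they lead. Let $\Delta$ be the total that these selections would give to Wilma.

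A form $\ell$ is read by switching on $c$ at Wilma's point of a pair when the coefficient is $+1$, and at Barney's point when it is $-1$. The result $\tilde\ell$ differs from the value of $\ell$ at the leaders' points by at most $e=\sum\|m\|$, summed over all pairs.

Barney's bits also name either an index $i\le6$ or a clause. If he names a clause, Wilma's bits name either "compare" or one form $\ell$ of that clause. Let $U$ be the sum of the signed terms $u$ over all pairs, and let $Y=\sum_iu(y_i)\le0$. The circuit arranges the following payoffs.

| choice | payoff |
|---|---|
| index $i$ | $U+Y+\Delta+\varphi_E(y_i)$ |
| clause, compare | $U+Y+\Delta$ |
| clause, form $\ell$ | $U+Y+\tilde\ell+\sum_i\varphi_W(y_i)$ |

The player with the successful strategy follows it on the leading points, copies the opponent's leading points exactly, and selects the readings with $m_c>0$.

Suppose that this player is Wilma. By (7), $U+\Delta\ge e/3$. If $e>0$, she takes all $y_i=0$ and always compares. If $e=0$, then $U=\Delta=0$. She takes all $y_i=(-t,0)$ for a sufficiently small $t>0$, and names a positive form of the chosen clause. Since $Y=O(t^2)$ and $\varphi_E(y_i)\ge\lambda t/2$, the payoff is positive in all cases.

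Suppose that it is Barney. By (7), $U+\Delta\le-e/3$ and $U\le e$. If some $\varphi_E(y_i)\le e/3$, he names this index. Otherwise he names a violated clause. Comparing then gives at most 0. The even function $u+\varphi_E+\varphi_W$ is concave and vanishes at 0, so it is nowhere positive. Hence naming a form gives at most $2e-\sum_i\varphi_E(y_i)<0$. $\square$

A point has two coordinates but three readings. The relation between these readings is curved, and this provides multiplication.

**Lemma 10.** *There is a function $\Theta:\mathbb R^2\to\mathbb R$, 2-Lipschitz in the $\ell_1$-norm, with $\psi_W=\Theta(\psi_E,\psi_S)$ on $D$. For $|X|\le\varepsilon^{20}$ there is a small point $z(X)$ with $\psi_E=X$ and $\psi_S=0$. Put*
$$\theta(X)=\Theta(X,0),\qquad\mu(X,Y)=\theta(X+Y)-\theta(X)-\theta(Y).$$
*There is a number $\kappa$ with $1\le|\kappa|\le\varepsilon^{-30}$ such that, for $|X|+|Y|\le\varepsilon^{20}$,*
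$$|\mu(X,Y)-\kappa XY|\le\varepsilon^{-30}|XY|\,(|X|+|Y|).$$

**Proof.** By Lemma 6, the derivative of $(\psi_E,\psi_S)/\lambda$ is within $O(\varepsilon)$ of a fixed orthogonal matrix. So this map is injective on $D$, the points $z(X)$ exist, and $\psi_W$ is a 2-Lipschitz function of $(\psi_E,\psi_S)$. A real Lipschitz function extends to the whole plane with the same constant.

Implicit differentiation gives
$$z'=\big((-1,0)+O(\varepsilon)\big)/\lambda,\qquad z''=O(d\lambda^{-3}),\qquad z'''=O(\lambda^{-4}).$$
The function $\chi=\varphi_E+\varphi_W$ is even, so $\nabla\chi=O(d\lambda)$ at small points. From $\theta(X)+X=\chi(z(X))-\chi(z^*)$ we obtain
$$\kappa:=\theta''(0)=-\frac{d}{10\lambda^2}\,(1+O(\varepsilon)),\qquad\theta'''=O(\lambda^{-3}).$$
Since $\theta(0)=0$, we have $\mu(X,Y)=\int_0^X\!\int_0^Y\theta''(a+b)\,db\,da$, and the claim follows. $\square$

We can now put the pieces together.

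**Theorem 11.** *VORONOI GAME is $\mathsf{Q}\mathbb R$-complete.*

**Proof.** Membership was shown in Section 2. Take a sentence (1) of length $L$, and let $k$ be a large constant multiple of $L$. The absolute values of the coefficients of each $p_j$ sum to at most $2^k$. The network below depends only on the sentence and on $k$, and its size $K$ is polynomial in $L+k$. So we may assume that $2^k\ge K^{300}=\varepsilon^{-30}$.

We define a linear game. A point $z$ *represents* the number $\psi_E(z)$. First Wilma chooses a point, representing a number $\delta$. Then points representing $X_1,\dots,X_m$ are chosen, by Wilma for universal quantifiers and by Barney for existential ones.

*A program.* Write $\operatorname{med}$ for the median of three numbers, and put $Y_i=\operatorname{med}(0,X_i,\delta)$. Obtain $P_j$ from $p_j$ by replacing the monomials $x_ax_b$, $x_a$ and $1$ with $\mu(Y_a,Y_b)$, $\mu(Y_a,\delta)$ and $\mu(\delta,\delta)$. Let
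$$f=\operatorname{med}\Big(0,\ \delta,\ \max_j|P_j|-2^{2k+3}\,|\mu(\delta,\mu(\delta,\delta))|\Big).$$
A straight-line program with polynomially many steps, say $S$, computes both $2^{3k}\delta$ and $f$. Its operations are copying, negation, addition, $\max$, $\operatorname{med}(0,\cdot,\cdot)$, and $\theta$. The operands of each step can be taken to be distinct.

If $0<\delta\le2^{-3k}$ and $x_i=Y_i/\delta$, then Lemma 10 gives
$$|P_j-\kappa\delta^2p_j(x)|\le2^{2k+1}\delta^3,\qquad\tfrac14\delta^3\le|\mu(\delta,\mu(\delta,\delta))|\le2^{2k+2}\delta^3.\tag{8}$$

*Wilma's certificate.* All remaining moves are Wilma's. She supplies points representing numbers $t_0,\dots,t_{S+3}$ and $t_0',\dots,t_{S+2}'$, and the claimed result of every step. For every step that applies $\theta$, she supplies one additional point $w$. The clauses require the following.

- We have $t_0>0$, $t_j'>t_j$ and $t_{j+1}>t_j+t_j'$.
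- For every step other than $\theta$, the claimed result differs by less than $t_0$ from the operation applied to the claimed operands.
- For a step $\theta$ with claimed operand $a$ and claimed result $b$, the numbers $|\psi_E(w)-a|$, $|\psi_S(w)|$ and $|\psi_W(w)-b|$ are less than $t_0$.
- The claimed value of $f$ exceeds $t_{S+3}$.

Each single requirement is a conjunction of constantly many clauses of the permitted kind.

If all clauses hold, a step turns an error bound $E$ into at most $2E+5t_0$. So all errors are less than $2^{S+3}t_0<t_{S+3}$. Then the true value of $f$ is positive, and so is $\delta$. All represented numbers are less than $\frac12$ in absolute value, so also $2^{3k}\delta\le1$.

Conversely, suppose that $f>0$, and that $\delta$ and all results of steps are at most $\varepsilon^{20}$ in absolute value. Then Wilma can satisfy all clauses with small points. She uses the points $z(X)$ for the true values, and a sufficiently small $t_0$.

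*The sentence is true.* If $\delta\notin(0,2^{-3k}]$, Barney always plays $z^*$, and no certificate exists. Otherwise he follows a strategy for (1), reading Wilma's moves as $x_i=Y_i/\delta$ and playing $z(\delta x_i)$. Then all $p_j(x)$ vanish, and (8) gives $f\le0$. So Barney succeeds with small points.

*The sentence is false.* Consider the game on $[0,1]^m$ with payoff $\max_j|p_j(x)|$. All its maxima and minima are attained, so its value $\eta$ is positive. Wilma chooses a tiny $\delta>0$ and follows an optimal strategy in the same manner. By (8),
$$\max_j|P_j|\ge\eta\delta^2-2^{2k+1}\delta^3,$$
while the term subtracted in $f$ is at most $2^{4k+5}\delta^3$. As $\delta\to0$, all results of steps tend to 0, uniformly in Barney's moves. For sufficiently small $\delta$ we therefore have $f>0$, and Wilma succeeds with small points.

By Lemmas 8 and 9, Wilma wins the resulting Voronoi game if and only if the sentence is false. Since $\mathsf{Q}\mathbb R$ is closed under complement, Lemma 1 completes the proof. $\square$

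The first-order theory of the reals is NEXPTIME-hard, even without multiplication [5, 9], and it is decidable in exponential space [3]. Together with the nondeterministic time hierarchy theorem, this gives the following.

**Corollary 12.** *On a square board, the multi-round Voronoi game is PSPACE-hard, NEXPTIME-hard, and coNEXPTIME-hard. It lies in EXPSPACE, but in neither NP nor coNP.*

## 7 Conclusion

We have determined the complexity of the multi-round Voronoi game. It is at least as hard as Fekete and Meijer conjectured, and strictly harder unless PSPACE = NEXPTIME. No holes or weights are needed: area alone can force the players to move in a prescribed order and to compute with real numbers.

Our theorem concerns play from a given position. It does not say who wins on an empty square, which remains open, as does the complexity of the game on an empty polygon. It does rule out any efficient method for evaluating all positions, so a simple strategy for the empty square would have to rely on the special positions that it produces.

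Wilma's margin in our instances is extremely small. It would be interesting to know the complexity of approximating the value of the game. A natural guess is that polynomially many bits of precision lead to a PSPACE-complete problem. One may also ask whether the game for Manhattan distances is $\mathsf{Q}\mathbb R$-complete as well.
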